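\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Bilipschitz splitting of complex algebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complex algebraic set which is outer bilipschitz homeomorphic to $\C^k$ is known to be an affine subspace. We extend this rigidity to products: an irreducible algebraic set which is outer bilipschitz homeomorphic to $\C^k\times Z$, where $Z$ is an affine algebraic set of dimension $m$ with $H_m(Z;\Q)\neq0$, is invariant under a $k$-dimensional space of translations. Dimension, codimension and singularities are arbitrary. The same method shows that an ambient bilipschitz trivial family of hypersurface germs is equimultiple when the components of the tangent cone, with their linear factors split off, have Milnor fibres with nonzero top homology.
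\end{abstract}

\maketitle

\section{Introduction}

Every subset of $\C^N$ carries an \emph{outer metric}, the restriction of the euclidean distance. Unless we say otherwise, the word bilipschitz refers to this metric. Algebraic sets are closed complex algebraic subsets of some $\C^N$.

\begin{definition}
An algebraic set $Y\subset\C^N$ is a \emph{$k$-cylinder} if $Y+\Sigma=Y$ for some complex linear subspace $\Sigma\subset\C^N$ of dimension $k$.
\end{definition}

Lipschitz geometry recognizes the simplest complex spaces. A germ which is bilipschitz homeomorphic to a smooth germ is smooth (Birbrair, Fernandes, L\^e and Sampaio \cite{BFLS}, \cite{S1}), and an algebraic set which is bilipschitz homeomorphic to $\C^k$ is an affine subspace (Fernandes and Sampaio \cite{FS2}).

Much less is known when a space is Lipschitz trivial in some directions only. Giles Flores and Teissier \cite{GT} ask whether the Lipschitz geometry of a complex space determines its minimal Whitney stratification. Rescaling leads from this local problem to a global one: \emph{is an algebraic set which is bilipschitz homeomorphic to a $k$-cylinder itself a $k$-cylinder?} One cannot simply compare degrees, since the degree is not a bilipschitz invariant in dimension $\geq3$ \cite{BFSV}.

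An affine algebraic set of dimension $m$ has no homology in degrees above $m$. Our main result answers the question whenever degree $m$ is attained.

\begin{theorem}\label{th:main}
Let $Z$ be an algebraic set of dimension $m$ with $H_m(Z;\Q)\neq0$. Every irreducible algebraic set $Y\subset\C^N$ which is bilipschitz homeomorphic to $\C^k\times Z$ is a $k$-cylinder.
\end{theorem}

The homeomorphism is not assumed to be ambient or semialgebraic. When $Z$ is a point, we recover the statement of \cite{FS2} quoted above.

Cones are contractible, so Theorem~\ref{th:main} does not apply when $Z$ is a cone of positive dimension. For hypersurfaces we can use the complement instead.

\begin{definition}\label{def:full}
An irreducible hypersurface cone $C\subset\C^N$ is \emph{full} if, in suitable linear coordinates, $C=\C^k\times C_0$ with $k\geq 0$, where $C_0\subset\C^l$ is defined by an irreducible form $q$ whose Milnor fibre $F=q^{-1}(1)$ satisfies $H_{l-1}(F;\Q)\neq0$.
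\end{definition}

\begin{theorem}\label{th:cone}
Let $C=\C^k\times C_0$ be as in Definition~\ref{def:full}, and let $h$ be a bilipschitz homeomorphism of $\C^N$ such that $Y=h(C)$ is algebraic. Then $\Sigma=h(\C^k\times\{0\})$ is a complex affine subspace, and $Y$ is a cone with vertex at each point of $\Sigma$. In particular $Y$ is a $k$-cylinder.
\end{theorem}

\begin{corollary}\label{cor:mult}
Let $X_\tau=\{f_\tau=0\}\subset(\C^N,0)$ be a holomorphic one-parameter family of reduced hypersurface germs. Assume that there are a ball $B$ centred at $0$ and uniformly bilipschitz embeddings $h_\tau\colon B\to\C^N$ with $h_\tau(0)=0$ and $h_\tau^{-1}(X_\tau)=X_0\cap B$. If every irreducible component of the tangent cone of $X_0$ is full, then the multiplicity of $X_\tau$ at $0$ is constant for small $\tau$.
\end{corollary}

This is a case of the metric Zariski multiplicity conjecture for families. Invariance of the multiplicity is known for $\mu$-constant families of isolated singularities (Fern\'andez de Bobadilla and Pe\l ka \cite{FP}), for Lipschitz constants close to $1$ (Comte \cite{C}), and for bilipschitz equivalence of the defining functions (Risler and Trotman \cite{RT}). For ambient bilipschitz maps it is known when the components of the tangent cone have Milnor fibres of nonzero Euler characteristic \cite{FS1}, or singular loci of dimension at most two (Sampaio \cite{S2}). Corollary~\ref{cor:mult} needs none of these assumptions.

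We do not settle the splitting question, or the conjecture for families, without the homological hypotheses. Example~\ref{ex:open} gives cases which escape the method.

The proofs use the integrals of polynomial forms over a cycle which moves along the factor $\C^k$. Although the motion is only Lipschitz, these moments are entire functions, and Liouville's theorem applies to them. The idea of recovering a variety from the moments of a cycle goes back to Wermer \cite{W} and to Harvey and Lawson \cite{HL}. The rescaling of bilipschitz maps is taken from \cite{S1} and \cite{FS2}. We define the moments in Section~\ref{sec:moments} and locate the moving cycle in Section~\ref{sec:core}. The theorems are proved in Sections~\ref{sec:main} and~\ref{sec:cone}.

\section{Examples}

\begin{example}[Complete intersections]
Let $Z$ be the affine part of a smooth nonlinear projective complete intersection of dimension $m\geq1$, transverse to the hyperplane at infinity. Then $Z$ is the Milnor fibre of a singular isolated complete intersection, so it is homotopy equivalent to a nonempty bouquet of $m$-spheres. Theorem~\ref{th:main} applies.
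\end{example}

\begin{example}[Logarithmic forms and groups]
Let $Z$ be smooth, with a nonzero logarithmic $m$-form on a normal crossing compactification. This form is nonzero in cohomology \cite{D}, so Theorem~\ref{th:main} applies to every affine embedding of $Z$. This covers all smooth closed subvarieties of algebraic tori. The theorem also applies to connected reductive groups, which retract onto compact groups of real dimension $m$.
\end{example}

\begin{example}[Full cones]
The cone of singular $a\times a$ matrices is full, since its Milnor fibre is $SL_a(\C)$. For $a\geq3$ this fibre has Euler characteristic zero, and the singular locus of the cone has dimension $a^2-4>2$.

For a larger class, let $q$ be an irreducible form of degree $r$ in $l$ variables, and assume that the log canonical threshold of $\{q=0\}\subset\mathbb P^{l-1}$ exceeds $l/r$. The form $dx_1\wedge\dots\wedge dx_l/dq$ is then square integrable on $F$. It therefore extends holomorphically to a smooth compactification, and it is nonzero in $H^{l-1}(F;\C)$ by \cite{D}. So $\{q=0\}$ is full.
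\end{example}

\begin{example}[The inner metric]
Let $Y$ be the product of a parabola and a hyperbola $Z$. It is algebraically isomorphic to $\C\times Z$, and bilipschitz homeomorphic to it for the inner metrics. It is not a $1$-cylinder. So Theorem~\ref{th:main} depends on using the outer metric.
\end{example}

\begin{example}[Cases not covered]\label{ex:open}
Theorem~\ref{th:main} says nothing when $Z$ is a parabola. Nor does it cover the fourfold $u_0x^2+u_1xy+u_2y^2=1$, which has the homotopy type of $S^3$. The corresponding cubic cone is not full.
\end{example}

\section{Moments of a family of cycles}\label{sec:moments}

\subsection{Periods}

Let $Y$ be an algebraic set with ideal $I$, and let $\Omega^\bullet$ be the complex of polynomial forms on its ambient space. We use two published results.
\begin{itemize}
\item Every point of $Y$ has arbitrarily small neighbourhoods in $Y$ which are contractible by a Lipschitz homotopy (Valette \cite{V}).
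\item The $I$-adic completion of $\Omega^\bullet$ computes $H^\bullet(Y;\C)$. The isomorphism passes through the analytic formal de Rham complex, which is a resolution of $\C_Y$ (Hartshorne \cite[Chapter~IV, Theorem~1.1]{H}). It is compatible with restriction to algebraic subsets.
\end{itemize}
By the first result, Lipschitz singular chains compute the homology of the open subsets of $Y$, and Lipschitz cochains give another resolution of $\C_Y$. Integration is a morphism between the two resolutions. We obtain:

\begin{lemma}\label{lem:period}
Let $\gamma$ be a Lipschitz $m$-cycle which is nonzero in $H_m(Y;\Q)$. There are a closed formal $m$-form $\widehat\omega$ and a polynomial form $\omega\equiv\widehat\omega \bmod I^2$ such that $\int_\gamma\omega\neq0$. In particular $d\omega\in I\,\Omega^{m+1}$.
\end{lemma}

We use Stokes' formula for Lipschitz chains freely, together with the following remark.

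\begin{lemma}\label{lem:type}
The pull-back of a form of type $(p,p')$ with $p>\dim Y$ by a locally Lipschitz map $H$ from an open subset of $\R^a$ to $Y$ vanishes almost everywhere.
\end{lemma}

\begin{proof}
Decompose $Y$ into finitely many complex manifolds $S$. At a density point of $H^{-1}(S)$ where $H$ is differentiable, $dH$ takes its values in the tangent space of $S$. The form vanishes on this space.
\end{proof}

\subsection{Families of cycles}\label{sub:families}

Fix the following data:
\begin{itemize}
\item an algebraic set $Y$ of dimension $m+k$, and a linear map $\pi$ from its ambient space to $\C^N$;
\item an algebraic set $Z$, a Lipschitz $m$-cycle $\gamma$ in $Z$ with support $|\gamma|$, and a locally Lipschitz map $h\colon\C^k\times Z\to Y$;
\item a proper Lipschitz map $g\colon\C^k\to\C^N$ and $D>0$ such that $|\pi h(s,z)-g(s)|\leq D$ for all $s\in\C^k$ and $z\in|\gamma|$.
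\end{itemize}
Let $G$ be the closed $D$-neighbourhood of $g(\C^k)$. A smooth form on $\C^N$ is \emph{admissible} if its support meets $G$ in a compact set. For an admissible $2k$-form $\alpha$ and $\eta\in\Omega^m$, we set
$$T(\alpha,\eta)=\int_{\C^k\times\gamma}h^*(\pi^*\alpha\wedge\eta).$$
Given linear coordinates $(t,x)\in\C^k\times\C^{N-k}$ on $\C^N$, we write $dV$ for the euclidean volume form in the variables $t$.

\begin{lemma}\label{lem:T}
\begin{enumerate}
\item Let $\omega\in\Omega^m$ satisfy $d\omega\in I\,\Omega^{m+1}$, and let $c$ be its period on $h(\{0\}\times\gamma)$. If $\alpha$ is admissible and $d\alpha$ vanishes at all points of $G$, then $T(\alpha,\omega)=c\int_{\C^k}g^*\alpha$.
\item Let $\chi$ be an admissible function whose derivatives $\partial\chi/\partial\bar x_i$ vanish on $G$. Then $T\big((\partial\chi/\partial\bar t_j)\,dV,\eta\big)=0$ for all $j$ and all $\eta\in\Omega^m$.
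\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the map
$$(\lambda,s,z)\longmapsto\big((1-\lambda)\pi h(s,z)+\lambda g(s),\ h(s,z)\big)$$
from $[0,1]\times\C^k\times|\gamma|$ to $G\times Y$. Take $\alpha$ on the first factor and $\omega$ on the second. The differential of $\alpha\wedge\omega$ vanishes at all points of $G\times Y$, and the pull-back of $\alpha\wedge\omega$ has compact support since $g$ is proper. Stokes' formula gives
$$T(\alpha,\omega)=\int_{\C^k\times\gamma}g^*\alpha\wedge h^*\omega.$$
The form $g^*\alpha$ has top degree in $s$, and $\omega$ has period $c$ on every $h(\{s\}\times\gamma)$. We conclude by Fubini's theorem.

(2) Let $\beta$ be the contraction of $\chi\,dV$ with $\partial/\partial\bar t_j$. It is divisible by $dt_1\wedge\dots\wedge dt_k$. At points over $G$, the form $d(\pi^*\beta\wedge\eta)$ is the sum of $\pi^*\big((\partial\chi/\partial\bar t_j)\,dV\big)\wedge\eta$ and of terms of holomorphic degree $k+m+1$. These terms contribute nothing by Lemma~\ref{lem:type}. The total integral vanishes by Stokes' formula.
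\end{proof}

Fix a smooth radial function $\psi^1\geq0$ on $\C^k$, with support in the unit ball and integral $1$. Set $\psi^\rho(t)=\rho^{-2k}\psi^1(t/\rho)$.

\begin{proposition}\label{prop:moments}
Assume that $t\colon G\to\C^k$ is proper. For every $\eta\in\Omega^m$ there is an entire function $M(\eta)$ on $\C^k$, the \emph{moment} of $\eta$, such that for all $t_0\in\C^k$ and $\rho>0$
\begin{equation}\label{eq:mean}
M(\eta)(t_0)=T\big(\psi^\rho(t-t_0)\,dV,\eta\big).
\end{equation}
The map $M$ is $\C[t]$-linear. It vanishes on $I\,\Omega^m$, on $d\Omega^{m-1}$ and on forms divisible by some $dt_j$. For $\omega$ as in Lemma~\ref{lem:T}(1), $M(\omega)$ is the constant $c\deg(t\circ g)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:T}(2), the distribution $\psi\mapsto T(\psi(t)\,dV,\eta)$ on $\C^k$ satisfies the Cauchy--Riemann equations. So it is an entire function, and \eqref{eq:mean} is the mean value property. If $\eta=d\zeta$, then $\psi\,dV\wedge\eta=d(\psi\,dV\wedge\zeta)$, so $M(\eta)=0$. The last assertion is Lemma~\ref{lem:T}(1), and the others follow from the definition.
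\end{proof}

When $k=0$, the moment $M(\eta)$ is simply the number $\int_{h(\gamma)}\eta$.

\section{The core of a bilipschitz product}\label{sec:core}

In this section and the next, $h\colon\C^k\times Z\to Y$ is a bilipschitz homeomorphism as in Theorem~\ref{th:main}, with $k\geq1$. Choose a Lipschitz $m$-cycle $\gamma$ which is nonzero in $H_m(Z;\Q)$, and a point $z_0\in|\gamma|$. We use the notation of Section~\ref{sub:families} with $\pi=\mathrm{id}$ and $g(s)=h(s,z_0)$. We fix $\widehat\omega$ and $\omega$ as in Lemma~\ref{lem:period} for the cycle $h(\{0\}\times\gamma)$, so that $c\neq0$.

\begin{proposition}\label{prop:core}
There are linear coordinates $(t,x)\in\C^k\times\C^{N-k}$ and $\delta\in(0,1)$ with the following properties.
\begin{enumerate}
\item We have $|x|=O\big((1+|t|)^{1-\delta}\big)$ on $G$, and $\deg(t\circ g)=\pm1$.
\item There are a set $\Gamma=\bigcup_{R\geq R_0}R\,U$, where $U$ is an open ball with closure in $\C^k\smallsetminus\{0\}$, a map $\varphi\colon\Gamma\to\C^{N-k}$ with $|\varphi(t)|=O(|t|^{1-\delta})$, and a constant $K$ such that
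$$t_0\in\Gamma,\quad(t,x)\in G,\quad|t-t_0|\leq1\quad\Longrightarrow\quad|x-\varphi(t_0)|\leq K.$$
\end{enumerate}
\end{proposition}

We first replace $G$ by a semialgebraic set. The \emph{core} $A$ is the closure of the set of points $p\in\C^N$ for which the map
$$H_m\big(Y\cap\overline B(p,2D);\Q\big)\longrightarrow H_m(Y;\Q)$$
is nonzero. It contains $G$. It is semialgebraic, by Hardt's triviality theorem \cite{Hr} applied to the family of pairs $(Y,Y\cap\overline B(p,2D))$.

\begin{lemma}\label{lem:bounded}
The core lies within bounded distance of $g(\C^k)$.
\end{lemma}

\begin{proof}
We use a classical argument on Runge pairs (compare \cite{AN}). Let $B_1$ be a closed ball containing Lipschitz cycles which generate $H_m(Z;\Q)$. Let $B_2$ be a closed ball disjoint from $B_1$, and let $\gamma_2$ be a Lipschitz $m$-cycle in $Z\cap B_2$. It is rationally homologous in $Z$ to a cycle $\gamma_1$ in $B_1$. By Lemma~\ref{lem:type} and Stokes' formula, every polynomial $m$-form has the same integral on $\gamma_1$ and $\gamma_2$.

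Some linear function maps $B_1$ and $B_2$ onto disjoint discs. By Runge's theorem there are therefore polynomials $q_i$ which tend uniformly to $0$ on $B_1$ and to $1$ on $B_2$. For every polynomial $m$-form $\eta$ we get
$$\int_{\gamma_2}\eta=\lim\int_{\gamma_2}q_i\eta=\lim\int_{\gamma_1}q_i\eta=0.$$
So $\gamma_2$ is zero in $H_m(Z;\Q)$, by Lemma~\ref{lem:period}.

Now suppose that $Y\cap\overline B(p,2D)$ carries a nonzero class of $H_m(Y;\Q)$. Apply $h^{-1}$ and project to $Z$. We obtain a set of uniformly bounded diameter which carries a nonzero class of $H_m(Z;\Q)$. By the above, this set lies within bounded distance of $B_1$. Hence $p$ lies within bounded distance of $g(\C^k)$.
\end{proof}

Let $\Sigma=\lim_{R\to\infty}A/R$ be the tangent cone of $A$ at infinity. It is a closed semialgebraic real cone. The function
$$R\longmapsto\sup\{\dist(p,\Sigma):p\in A,\ |p|\leq R\}$$
is semialgebraic and is $o(R)$. So there is $\delta\in(0,1)$ such that
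\begin{equation}\label{eq:rate}
\dist(p,\Sigma)=O\big((1+|p|)^{1-\delta}\big)\qquad(p\in A).
\end{equation}
The maps $g_R(s)=g(Rs)/R$ are uniformly bilipschitz. Along some sequence $R\to\infty$ they converge locally uniformly to a bilipschitz embedding $g_\infty$, whose image is $\Sigma$ by Lemma~\ref{lem:bounded}. Along this sequence,
\begin{equation}\label{eq:weak}
\int g_R^*\alpha\longrightarrow\int g_\infty^*\alpha
\end{equation}
for every smooth compactly supported $2k$-form $\alpha$ (see \cite[4.1.14]{F}).

\begin{lemma}\label{lem:linear}
The cone $\Sigma$ is a complex linear subspace of dimension $k$.
\end{lemma}

\begin{proof}
Outside a semialgebraic subset of smaller dimension, $\Sigma$ is a smooth real manifold of dimension $2k$. We first show that it is a complex manifold near each smooth point.

Any real $2k$-plane is carried by a complex linear automorphism to $\C^a\times\R^{2b}\times\{0\}$, with $a+b=k$. So some complex linear map sends it isomorphically onto $\C^k$. We can thus choose coordinates $(t,x)$ and open balls $U$, $W$ around the given point such that $\Sigma\cap(\overline U\times\overline W)$ is the graph of a smooth map $L\colon\overline U\to W$. Suppose that $L$ is not holomorphic. After replacing $U$ by a smaller ball and renumbering, we may assume that $v=\partial L_1/\partial\bar t_1$ has no zero on $\overline U$.

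Choose $\theta\in C_c^\infty(W)$ equal to $1$ near $L(\overline U)$. For a polynomial $\chi(t,x)$ in $x$ with coefficients in $C_c^\infty(U)$, set
$$S_R(\chi)=R^{-2k}\,T\big(\theta(x/R)\,\chi(t/R,x/R)\,dV,\ \omega\big).$$
For large $R$, the set $G/R$ does not meet $\overline U\times\supp d\theta$. So Lemma~\ref{lem:T}(2) gives
\begin{equation}\label{eq:dbar}
S_R(\partial\chi/\partial\bar t_1)=0.
\end{equation}
Take $\psi_0\in C_c^\infty(U)$ with integral $1$. By Lemma~\ref{lem:T}(1) and \eqref{eq:weak},
\begin{equation}\label{eq:nonzero}
S_R(\psi_0)=c\int g_R^*(\theta\psi_0\,dV)\longrightarrow c\int g_\infty^*(\theta\psi_0\,dV)=\pm c.
\end{equation}

On the other hand, put $u=x_1-L_1(t)$ and define functions $\psi_j\in C_c^\infty(U)$ by
$$\psi_{j+1}=\frac{\partial}{\partial\bar t_1}\Big(\frac{\psi_j}{(j+1)v}\Big).$$
Then
$$\frac{\partial}{\partial\bar t_1}\Big(\frac{\psi_j\,u^{j+1}}{(j+1)v}\Big)=\psi_{j+1}u^{j+1}-\psi_ju^j,$$
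so \eqref{eq:dbar} gives $S_R(\psi_0)=S_R(\psi_ju^j)$ for all $j$. On $(G/R)\cap\supp(\theta\psi_0)$ we have $|u|=O(R^{-\delta})$ by \eqref{eq:rate}. The points $s\in\C^k$ which contribute to $S_R$ fill a volume $O(R^{2k})$. If $e$ is the degree of the coefficients of $\omega$, it follows that
$$S_R(\psi_0)=O(R^{e-\delta j})$$
for each fixed $j$. For $j>e/\delta$ this contradicts \eqref{eq:nonzero}.

The current $(g_\infty)_*[\C^k]$ is thus closed, locally rectifiable and of bidimension $(k,k)$, and its support $\Sigma$ has zero $(2k+1)$-dimensional Hausdorff measure. By the theorem of Harvey and Shiffman \cite{HS}, such a current is a holomorphic chain. So $\Sigma$ is a complex analytic set. Being a real cone, it is a complex cone. Finally, a complex cone which is a topological manifold is a linear subspace, by Prill's theorem \cite{P}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
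Choose coordinates such that $\Sigma=\{x=0\}$. By \eqref{eq:rate}, the estimate in (1) holds on all of $A$. In particular $t$ is proper on $A$. For $\psi\in C_c^\infty(\C^k)$ with integral $1$, we have $\int g_R^*(\psi\,dV)=\deg(t\circ g)$ for every $R$. By \eqref{eq:weak}, applied after a cut-off in $x$, this degree is $\deg(t\circ g_\infty)=\pm1$. This proves (1).

The fibres $A_t=\{x:(t,x)\in A\}$ are therefore compact and nonempty. Choose semialgebraic maps $\varphi,\varphi'$ such that $\varphi(t),\varphi'(t)\in A_t$ and $\Delta(t)=|\varphi(t)-\varphi'(t)|$ is the diameter of $A_t$.

We apply Puiseux's theorem with parameters \cite{Pa} to $\Delta$ and to the real components of $\varphi$ and $\varphi'$. It gives a ball $U'$, with closure in $\C^k\smallsetminus\{0\}$, such that for $t\in U'$ and large $R$, each of these functions $f$ either vanishes identically or has the form
$$f(Rt)=R^{\beta}\Phi(t,R^{-1/p}).$$
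Here $p$ is a positive integer, and $\Phi$ is real analytic and nowhere zero near $\overline{U'}\times\{0\}$. By the estimate in (1), $\beta\leq1-\delta$. Hence the derivatives of $\varphi$ and $\varphi'$ are $O(R^{-\delta})$ on $R\,U'$.

\smallskip\noindent
{\bf Claim.} The function $\Delta$ is bounded on $R\,U'$, uniformly for large $R$.
\smallskip

If not, its exponent $\beta$ is positive. Fix $t_0\in U'$ and set $p_R=(Rt_0,\varphi(Rt_0))$ and $r_R=\Delta(Rt_0)$. Then $r_R\to\infty$ and $r_R=o(R)$. By Lemma~\ref{lem:bounded} and Ascoli's theorem, a subsequence of the sets $(A-p_R)/r_R$ converges to the image $E$ of a bilipschitz embedding of $\C^k$. Along a further subsequence, the rescaled graphs of $\varphi$ and $\varphi'$ converge to $\Sigma$ and to a translate of $\Sigma$ at distance $1$. Both lie in $E$. But $\Sigma$ is closed in the connected $2k$-manifold $E$, and it is open in $E$ by invariance of domain. This contradiction proves the claim.

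Assertion (2) follows from the claim and the bound on the derivative of $\varphi$, for any ball $U$ with closure in $U'$ and $R_0$ large enough.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

We use the coordinates of Proposition~\ref{prop:core}. Since $t$ is proper on $G$, the moments are defined, and
\begin{equation}\label{eq:omega}
M(\omega)=\pm c\neq0.
\end{equation}
Let $\mathcal A_j$ be the space of $m$-forms in the $dx_i$ whose coefficients are homogeneous polynomials of degree $j$ in $x$, and let $\mathcal A=\bigoplus_j\mathcal A_j$.

\begin{lemma}\label{lem:constant}
The moment of every $\eta\in\mathcal A$ is constant.
\end{lemma}

\begin{proof}
By \eqref{eq:mean} with $\rho=1$ and Proposition~\ref{prop:core}(1), every moment has polynomial growth, so it is a polynomial in $t$. We shall use the fact that a polynomial which is $o(|t|)$ on $\Gamma$ is constant.

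For $a\in\C^{N-k}$, let $\eta_a$ be the form obtained from $\eta$ by substituting $x-a$ for $x$. Let $t_0\in\Gamma$. By Proposition~\ref{prop:core}(2), the integral \eqref{eq:mean} with $\rho=1$ only involves points at bounded distance from $(t_0,\varphi(t_0))$. Since $h$ is bilipschitz, they come from a set of parameters $s$ of bounded volume. Therefore, for each $\eta\in\mathcal A$,
\begin{equation}\label{eq:centred}
M(\eta_{\varphi(t_0)})(t_0)=O(1)\qquad(t_0\in\Gamma).
\end{equation}

By \eqref{eq:omega} and Proposition~\ref{prop:moments}, $M$ does not vanish on $\mathcal A$. Let $j$ be the least integer such that it does not vanish on $\mathcal A_j$. For $\eta\in\mathcal A_j$, the form $\eta_a-\eta$ has degree less than $j$. So $M(\eta)$ is bounded on $\Gamma$ by \eqref{eq:centred}, hence constant. Thus $M$ restricts to a nonzero linear form $M_j\colon\mathcal A_j\to\C$.

Now let $\eta\in\mathcal A_{j+1}$. Modulo forms of degree less than $j$ we have $\eta_a=\eta-\partial_a\eta$, where $\partial_a$ differentiates the coefficients in the direction $a$. So \eqref{eq:centred} reads
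$$M(\eta)(t)=M_j(\partial_{\varphi(t)}\eta)+O(1)\qquad(t\in\Gamma).$$
The right-hand side is $o(|t|)$. Hence $M(\eta)$ is constant, and $M_j(\partial_{\varphi(t)}\eta)$ is bounded on $\Gamma$.

For $a\neq0$, the map $\partial_a\colon\mathcal A_{j+1}\to\mathcal A_j$ is onto. So the linear map $a\mapsto M_j\circ\partial_a$ is injective, and $\varphi$ is bounded on $\Gamma$. By Proposition~\ref{prop:core}(2) and \eqref{eq:mean}, the moment of every $\eta\in\mathcal A$ is then bounded on $\Gamma$, hence constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Consider the ideal
$$J=\{q\in\C[x]:M(q\eta)=0\text{ for all }\eta\in\mathcal A\}$$
and its extension $J'=J\,\C[t,x]$. By Proposition~\ref{prop:moments}, $M$ vanishes on $J'\Omega^m$. In particular $J$ is a proper ideal, by \eqref{eq:omega}.

Let $f=\sum_at^af_a(x)$ belong to the ideal $I$ of $Y$. For $\eta\in\mathcal A$ we have
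$$0=M(f\eta)=\sum_at^aM(f_a\eta).$$
The moments $M(f_a\eta)$ are constants by Lemma~\ref{lem:constant}, so they all vanish. Hence $I\subset J'$, and the nonempty cylinder $Y'=\C^k\times V(J)$ is contained in $Y$.

Suppose that $\dim V(J)<m$. Then $H^m(Y';\C)=H^m(V(J);\C)=0$, because $V(J)$ is affine. So the image of $\widehat\omega$ in the $J'$-adic completion of $\Omega^\bullet$ is exact. Truncating a primitive modulo $J'^2$, we find $\zeta\in\Omega^{m-1}$ with $\omega-d\zeta\in J'\Omega^m$. This gives $M(\omega)=0$, which contradicts \eqref{eq:omega}.

Therefore $\dim Y'\geq k+m=\dim Y$. Since $Y$ is irreducible, $Y=Y'$.
\end{proof}

\section{Proofs of Theorem \ref{th:cone} and Corollary \ref{cor:mult}}\label{sec:cone}

We use the fact that a homeomorphism between complex analytic sets maps irreducible components onto irreducible components \cite[Appendix]{GL}.

\begin{proof}[Proof of Theorem~\ref{th:cone}]
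The hypersurface $Y$ is irreducible. Let $P$ be a reduced equation of $Y$, and let $r$ be the degree of the form $q$ defining $C_0$. Set
$$Z=\{(z,w)\in\C^l\times\C:w^rq(z)=1\},\qquad\widetilde Y=\{(p,w)\in\C^N\times\C:w^rP(p)=1\},$$
and $\pi(p,w)=p$. The map $(z,w)\mapsto(wz,w)$ identifies $Z$ with $F\times\C^*$, so $H_l(Z;\Q)\neq0$.

The complements of $C$ and $Y$ both have first homology group $\Z$, and $\C^k\times Z$ and $\widetilde Y$ are their connected cyclic covers of degree $r$. Hence $h$ lifts to a locally Lipschitz homeomorphism $\tilde h\colon\C^k\times Z\to\widetilde Y$.

We first show that $\Sigma$ is an affine subspace. Consider the sheaf $R^l(\pi|_{\widetilde Y})_*\Q$ on $\C^N$, and the analogous sheaf for $\C^k\times Z\to\C^N$. They correspond under $h$. By homogeneity, the second has stalk $H^l(Z;\Q)\neq0$ along $\C^k\times\{0\}$. Its other stalks vanish: over a suitable small neighbourhood of a point $z\neq0$, the set $Z$ is the product of a disc and a Stein manifold of dimension $l-1$. So $\Sigma$ is the set where an algebraically constructible sheaf has nonzero stalk. As it is closed, it is algebraic. It is bilipschitz homeomorphic to $\C^k$, so it is an affine subspace by \cite{FS2}, or by Theorem~\ref{th:main} with $Z$ a point.

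Fix a point of $\Sigma$. After translations in the target and along $\C^k$ in the source, we may assume that this point is $0=h(0)$. Choose coordinates $(t,x)$ with $\Sigma=\{x=0\}$. Let $\nu$ be the order of $P$ at $0$ and let $d$ be its degree. We must show that $\nu=d$.

Choose a Lipschitz cycle $\gamma$ which is nonzero in $H_l(Z;\Q)$. For $\rho>0$, let $\gamma_\rho$ be its image under $(z,w)\mapsto(\rho z,w/\rho)$. We apply Proposition~\ref{prop:moments} to $\widetilde Y$, $\tilde h$, $\gamma_\rho$ and $g(s)=h(s,0)$, with $m=l$. The resulting moments do not depend on $\rho$. Indeed, $\pi^*(\psi(t)\,dV)\wedge\eta$ is closed on $\widetilde Y$ for reasons of type, and its pull-back has compact support when $\rho$ ranges over a compact interval. Since $t\circ g$ is a homeomorphism, Lemma~\ref{lem:period} provides a form $\omega$ with $M(\omega)(0)\neq0$.

On $\widetilde Y$ we have $1=w^rP$ and $dw=-w^{r+1}dP/r$. So the restriction of $\omega$ to $\widetilde Y$ is a linear combination of forms
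$$\eta=w^j\,p^{a}\,dp_{i_1}\wedge\dots\wedge dp_{i_l},\qquad j\geq1.$$
We estimate $M(\eta)(0)$ by formula \eqref{eq:mean}, using the cycle $\gamma_\rho$ and the function $\psi^\rho$ with the same $\rho$. The implied constants below do not depend on $\rho$.

A point $p=h(s,\rho z)$ which contributes to the integral satisfies $\dist(p,\Sigma)\lesssim\rho$ and $|t(p)|\leq\rho$. Hence $|p|\lesssim\rho$ and $|s|\lesssim\rho$. It also satisfies $\dist(p,Y)\gtrsim\rho$. If $|p'|\leq\rho$, we can factor $P$ on the complex line through $p$ and $p'$, and we get $|P(p')|\lesssim|P(p)|$. By Cauchy's inequalities,
$$|w|^{-r}=|P(p)|\gtrsim\max(\rho^\nu,\rho^d).$$
The derivatives of $p$ are $O(1)$ in the directions of $\C^k$, and $O(\rho)$ in the $l$ directions of $\gamma$. Therefore
$$|M(\eta)(0)|\lesssim\rho^{\,|a|+l}\max(\rho^\nu,\rho^d)^{-j/r}\qquad\text{for all }\rho>0.$$
If $|a|+l>j\nu/r$, the right-hand side tends to $0$ as $\rho\to0$. If $|a|+l<jd/r$, it tends to $0$ as $\rho\to\infty$. When $\nu<d$, one of these inequalities holds for each $\eta$, so $M(\omega)(0)=0$. This is a contradiction, hence $P$ is homogeneous.

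So $Y$ is a cone with vertex at every point of $\Sigma$. Composing homotheties with different centres shows that $Y+\Sigma=Y$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mult}]
Let $d$ be the multiplicity of $f_0$, and let $\nu$ be that of $f_\tau$ for small $\tau\neq0$. Suppose that $\nu<d$. Let $a_j(\tau)$ be the norm of the homogeneous part of degree $j$ of $f_\tau$, and set
$$r(\tau)=\min_{\nu<j\leq d}\big(a_\nu(\tau)/a_j(\tau)\big)^{1/(j-\nu)}.$$
Since $a_\nu(0)=0$ and $a_d(0)\neq0$, we have $r(\tau)\to0$ as $\tau\to0$. Moreover $a_jr^j\leq a_\nu r^\nu$ for $\nu<j\leq d$, with equality for some $j$. In particular $r^d=O(a_\nu r^\nu)$.

Along some sequence $\tau\to0$, the functions $f_\tau(rp)/(a_\nu r^\nu)$ therefore converge locally uniformly to a polynomial $P$ which has at least two nonzero homogeneous parts. We may also assume that the maps $h_\tau(rp)/r$ converge to a bilipschitz homeomorphism $h$ of $\C^N$ fixing $0$. By Hurwitz's theorem, $X_\tau/r$ converges to $\{P=0\}$, and $X_0/r$ converges to the tangent cone of $X_0$. So $h$ maps this tangent cone onto $\{P=0\}$.

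By Theorem~\ref{th:cone}, every irreducible component of $\{P=0\}$ is a cone with vertex~$0$. Hence $P$ is homogeneous, a contradiction.
\end{proof}

\end{document}
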